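\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\TT{\mathbb T}
\def\CC{(\mathbb C^\star)}
\def\one{\mathbf 1}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Trop}{Trop}

\begin{document}

\begin{center}{\Large\sc Components of engineered complete intersections}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\sc Abstract.} An engineered complete intersection is cut out in the complex torus by fixed linear combinations of monomials with generic coefficients. The known conditions for its irreducibility are only sufficient. We find the number of its components with no assumption on the system: it is a sum of lattice indices, one for each connected component of a tropical variety.

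For two equations and for Thom--Boardman strata we bring the answer to a closed form. This classifies the supports for which the critical locus $f=\partial f/\partial x_1=0$ is reducible. We also prove a Lefschetz theorem for arbitrary engineered complete intersections.

Three examples show what cannot be true. Khovanskii's irreducibility criterion fails for three engineered equations. Components need not lie in distinct cosets of a subtorus, which answers a question of Esterov. For systems that are merely nondegenerate upon cancellations, the tropicalization does not determine irreducibility.
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{The irreducibility problem}
Let $T\simeq\CC^n$ be a torus with character lattice $M$, and put $N:=M^*$. For finite $B\subset M$, we write $\dim B$ for the dimension of its affine span and $\C^B$ for the space of Laurent polynomials supported at $B$. Fix a finite set $E$, exponents $a_e\in M$ for $e\in E$ (repetitions are allowed), and non-zero vectors $v_e$ spanning $V=\C^k$, $k\geqslant1$. These data define the {\it engineered complete intersection} of Esterov \cite{E1}:
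\begin{equation}\label{eci}
S=S_c:=\Bigl\{x\in T\ \Big|\ \sum\nolimits_{e\in E}c_ex^{a_e}v_e=0\Bigr\}.
\end{equation}
The coefficients $c\in\C^E$ are generic throughout the paper. Then $S$ is either empty or smooth of pure dimension $n-k$ \cite[Proposition 4.3]{E1}. So its irreducible and connected components are the same, and we denote their number by $b_0(S)$.

If every $v_e$ is a standard basis vector, then \eqref{eci} is a generic system with prescribed supports, and $b_0(S)$ was found by Khovanskii \cite{Kh}. In this case several components can occur for one reason only: after a monomial change, some $q$ of the equations depend on just $q$ variables.

For arbitrary $v_e$, Esterov computed the Euler characteristic and the tropical fan of $S$, and gave sufficient conditions for irreducibility \cite[Theorems 1.4, 1.11, 4.12]{E1}. Other sufficient conditions are due to Zhizhin \cite{Z}, who works over any field, and to Esterov \cite[Section 6]{E3}. It is known when $S$ is empty \cite{FHP,CK}, and how many points it has for $k=n$ \cite{E1,HR,KKS}. Deciding irreducibility in general is posed as a problem in \cite[Section 1.2]{E3}.

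Our main result, Theorem \ref{thmain}, is a formula for $b_0(S)$ that holds for every system \eqref{eci}. We begin with the cases in which the answer is shortest.

\subsection{Critical loci and Thom--Boardman strata}
Let $A\subset\Z^n$ be finite, let $f\in\C^A$ be generic, and put $S_1:=\{f=\partial f/\partial x_1=0\}$. Let $H_b\subset\Z^n$ be the level $b$ of the first coordinate. The non-empty sets $A\cap H_b$ are called the {\it slices} of $A$.

\begin{theor}[proved in Section \ref{sunif}]\label{thcrit}
Assume that $\dim A\geqslant3$ and that $A$ has at least two slices.

1. If $\dim A=3$ and there are exactly two slices, then $b_0(S_1)$ is their lattice mixed area.

2. Otherwise, if $A\setminus H_b$ lies on a line for some $b$, then $b_0(S_1)$ is the lattice length of the convex hull of $A\setminus H_b$.

3. In all remaining cases $S_1$ is non-empty and irreducible.
\end{theor}

\begin{rem}
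1. This is the classification asked for in \cite[Remark 1.5.3]{E1}. The two sources of reducibility noticed there turn out to be the only ones.

2. The sufficient condition of \cite[Theorem 1.4.5]{E1} forces $\dim(A\setminus H_b)=n$ for all $b$, because $(A+A)\setminus H_{2b}\subset A+(A\setminus H_b)$. With three or more slices, the exact condition is that no $A\setminus H_b$ spans a segment of lattice length greater than 1.

3. If $\dim A\leqslant2$, the system depends on at most two variables, and its roots are counted by \cite[Theorem 1.4.3]{E1}. If there is one slice, the two equations are dependent.
\end{rem}

More generally, take $s>k$ vectors $\nu_1,\ldots,\nu_s\in\C^k$, every $k$ of which are independent, and generic $g_i\in\C^{A_i}$ with non-empty supports $A_i\subset M$. Consider
\begin{equation}\label{unif}
S=\{g_1\nu_1+\cdots+g_s\nu_s=0\}.
\end{equation}
For non-empty $I\subset\{1,\ldots,s\}$, put $A_I:=\bigcup_{i\in I}A_i$ and $q(I):=k-s+|I|$. If $q(I)\geqslant0$, eliminating all $g_i$ with $i\notin I$ leaves $q(I)$ independent equations supported at $A_I$. We denote their zero set by $S_I$.

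\begin{theor}[proved in Section \ref{sunif}]\label{thunif}
The set \eqref{unif} is non-empty if and only if $\dim A_I\geqslant q(I)$ for all non-empty $I$. Assume that this holds.

1. If all these inequalities are strict, then $S$ is irreducible.

2. Otherwise there is a largest $I$ with $\dim A_I=q(I)$, and $b_0(S)=b_0(S_I)$. This number is the lattice mixed volume of the sets $A_i\cup\{\epsilon_i\}$, $i\in I$, and $k$ copies of $\{\epsilon_1,\ldots,\epsilon_s\}$, regarded as subsets of $M\oplus\Z^s$. Here $\epsilon_i$ are the standard basis vectors of $\Z^s$.
\end{theor}

Every engineered system of two equations is either classical or of the form \eqref{unif}: group its terms by the direction of $v_e$. The same holds for the Thom--Boardman stratum $f=\partial f/\partial x_1=\cdots=\partial^{k-1}f/\partial x_1^{k-1}=0$. Here $g_b$ is the part of $f$ supported at the slice $A\cap H_b$, and $\nu_b=(1,b,\ldots,b^{k-1})$.

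\subsection{The number of components in general}\label{ssmain}
We may assume that the $a_e$ affinely span $M\otimes\R$, since otherwise $S$ is the product of a torus and an engineered complete intersection in fewer variables. Put
$$\TT:=\CC^E,\qquad L:=\Bigl\{y\in\C^E\ \Big|\ \sum y_ev_e=0\Bigr\},\qquad\varphi:T\to\TT,\ \ \varphi(x)=(x^{a_e})_{e\in E},$$
so that $S_c=\{x\mid c\varphi(x)\in L\}$. The same letter $\varphi$ denotes the linear map $l\mapsto(l(a_e))_e$ from $N_\R$ to $\R^E$.

An {\it elementary equation} is a non-zero linear form that vanishes on $L$ and involves an inclusion-minimal set of the variables $y_e$. Up to scaling there are finitely many of them. For $u\in\R^E$, the {\it $u$-leading part} of a linear form is the sum of its terms with the largest $u_e$.

\begin{defin}\label{deftrop}
1. For $w\in\Z^E$ and $l\in N_\R$, put $u(l):=w+\varphi(l)$. We call $w$ {\it general} if, for every $l$, the space $\R^E$ is spanned by $\varphi(N_\R)$ and the vectors that are constant on the level sets of $u(l):E\to\R$. This holds for all $w$ outside finitely many proper subspaces. We fix a general $w$.

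2. The hyperplanes $u_e(l)=u_{e'}(l)$ cut $N_\R$ into relatively open {\it cells}. The closure of every cell has a vertex. The $u(l)$-leading parts depend only on the cell $\sigma\ni l$, and we call them $\sigma$-leading.

3. The {\it tropical variety} $\Trop_w$ is the union of the cells $\sigma$ for which no elementary equation has a monomial as its $\sigma$-leading part. It is a closed polyhedral complex.
\end{defin}

Of all the leading parts, we keep only the binomials.

\begin{defin}\label{defphase}
1. For a cell $\sigma\subset\Trop_w$, let $C_\sigma\subset\TT$ be the zero set of those $\sigma$-leading parts of elementary equations that are binomials $\alpha y_e+\beta y_{e'}$. Let $\Lambda_\sigma\subset\Z^E$ be given by the corresponding equations $z_e=z_{e'}$. By Lemma \ref{llead} below, $C_\sigma$ is non-empty, so it is a coset of the subtorus with cocharacter lattice $\Lambda_\sigma$.

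2. A {\it phase} of $\sigma$ is a vector $\theta\in\R^E$ such that some $y\in C_\sigma$ has $\arg y_e=2\pi\theta_e$ for all $e$. The phases form a coset $\Theta_\sigma$ of the group $\Z^E+\Lambda_\sigma\otimes\R$.
\end{defin}

If $\rho$ is a face of $\sigma\subset\Trop_w$, then a $\rho$-leading binomial is also $\sigma$-leading, as it cannot become a monomial. Hence $C_\sigma\subset C_\rho$, $\Lambda_\sigma\subset\Lambda_\rho$ and $\Theta_\sigma\subset\Theta_\rho$.

\begin{defin}\label{defwind}
1. Consider a closed path of edges $\sigma_1,\ldots,\sigma_r,\sigma_{r+1}=\sigma_1$ in $\Trop_w$, passing from $\sigma_i$ to $\sigma_{i+1}$ at a vertex $\rho_i$. Choose phases $\theta_i\in\Theta_{\sigma_i}$ with $\theta_{r+1}=\theta_1$, and vectors $z_i\in\Z^E$ such that
$$\theta_{i+1}-\theta_i\in z_i+\Lambda_{\rho_i}\otimes\R.$$
The sum $z_1+\cdots+z_r$ is called a {\it winding vector} of the path.

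2. For a connected component $\Gamma$ of $\Trop_w$, let $\Lambda^0_\Gamma\subset\Z^E$ be generated by $\varphi(N)$ and the lattices $\Lambda_\rho$ of all vertices $\rho\in\Gamma$. Let $\Lambda_\Gamma$ be generated by $\Lambda^0_\Gamma$ and the winding vectors of closed paths in $\Gamma$.
\end{defin}

We shall see that, modulo $\Lambda^0_\Gamma$, the winding vector is independent of the choices and additive in the path. So it is enough to use a basis of cycles of the edge graph.

\begin{theor}[proved in Section \ref{smain}]\label{thmain}
For every engineered complete intersection and every general $w$,
$$b_0(S)=\sum\nolimits_\Gamma\,[\Z^E:\Lambda_\Gamma],$$
where $\Gamma$ runs over the connected components of $\Trop_w$. In particular, $S$ is non-empty and irreducible if and only if $\Trop_w$ has exactly one component $\Gamma$ and $\Lambda_\Gamma=\Z^E$.
\end{theor}

\begin{rem}\label{remmain}
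1. The complex $\Trop_w$ and the lattices $\Lambda_\Gamma^0$ depend on the vectors $v_e$ only through their matroid. So do both bounds in
$$b_0(\Trop_w)\leqslant b_0(S)\leqslant\sum\nolimits_\Gamma[\Z^E:\Lambda^0_\Gamma].$$

2. If the $v_e$ are real, as for all critical loci and reaction networks, then phases are just signs. Thus $b_0(S)$ is determined by the exponents and the oriented matroid.

3. Winding vectors cannot be dropped from the formula (Example \ref{exawind}). We do not know whether two complex realizations of one matroid can give different values of $b_0(S)$.

4. For $k=n$, the formula becomes the known tropical root count (see \cite{HR}).

5. We use a tropical degeneration, as Helm and Katz \cite{HK} do for arbitrary sch\"on varieties. Their parameterizing complex is built from the components of the initial degenerations and the incidences between them. Our task is to compute these from $(a_e,v_e)$. Recording arguments over a tropical variety is the idea of phase tropicalization, see \cite{KZ}. Winding vectors are close in spirit to the invariant of line arrangements from \cite{AFG}.
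\end{rem}

\subsection{A Lefschetz theorem}
The next condition is only sufficient for irreducibility. However, it needs no subdivision and also controls higher cohomology.

\begin{defin}
A {\it chain} is a sequence $V_0\subsetneq V_1\subsetneq\cdots\subsetneq V_j=V$, $j\geqslant1$, of subspaces spanned by subsets of the vectors $v_e$. Its {\it layers} are $A_i:=\{a_e\mid v_e\in V_i\setminus V_{i-1}\}$, and its {\it defect} is $\dim(A_1+\cdots+A_j)-\codim V_0$. Let $\mu$ be the least defect of a chain.
\end{defin}

\begin{theor}[proved in Section \ref{slef}]\label{thlef}
1. The restriction $H^i(T;\Z)\to H^i(S;\Z)$ is bijective for $i<\mu$ and injective for $i=\mu$.

2. If every non-zero linear combination of the equations has a Newton polytope of dimension at least $\delta$, then $\mu\geqslant\delta-k$. In particular, $S$ is irreducible if $\delta>k$. If $\delta=n$, then $S$ has the cohomology of $T$ in all degrees below $\dim S$.
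\end{theor}

For classical systems, the inequality $\mu>0$ is exactly Khovanskii's condition. The bound $\delta>k$ is sharp: take $k$ generic equations with a common $k$-dimensional Newton polytope of lattice volume greater than 1.

\subsection{Three counterexamples}
Generic engineered complete intersections are {\it nondegenerate upon cancellations} (NUC), and hence sch\"on \cite[Theorems 4.8 and 6.1]{E1}. One could hope for a simpler answer than Theorem \ref{thmain}, or for an answer covering all NUC systems. The following examples exclude the natural candidates.

\begin{theor}[proved in Section \ref{sexa}]\label{thexa}
1. Let
$$f=c_1x_4+c_2x_1^2x_2^2x_4^{-1}+c_3x_1^3x_3+c_4x_2^3x_3^{-1}+c_5x_1^6+c_6x_2^6$$
be generic. The curve $f=x_1\partial f/\partial x_1=x_2\partial f/\partial x_2=0$ in $\CC^4$ has four components. Yet, for any $j\geqslant1$ independent linear combinations of these equations, the sum of their Newton polytopes has dimension greater than $j$.

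2. There is a generic engineered curve in $\CC^6$ with two components, neither of which lies in a coset of a proper subtorus.

3. There are two smooth NUC complete intersections $f_1=f_2=0$ in $\CC^3$ with the same tropicalization (in the sense of \cite[Proposition 4.10]{E1}), of which one is irreducible and the other is not.
\end{theor}

\begin{rem}
1. By Theorem \ref{thunif} and Part 1, Khovanskii's explanation of reducibility is valid for all engineered systems of two equations, and fails for three.

2. Esterov asked whether the components of a sch\"on complete intersection always lie in pairwise distinct cosets of a subtorus \cite[Question 1.6]{E2}. By Part 2 the answer is negative, even for generic engineered ones.

3. Part 3 refutes the expectation in \cite[Remark 1.18.6]{E2} that the tropicalization determines the Betti numbers. So the irreducibility condition of \cite[Theorem 4.12]{E1} cannot be completed to a criterion in tropical terms for all NUC systems.
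\end{rem}

\subsection{Structure of the paper}
Section \ref{stool} collects the known facts that we use. Section \ref{smain} proves the general formula, and Section \ref{sunif} derives the closed forms. Section \ref{slef} proves the Lefschetz theorem and is independent of Sections \ref{smain} and \ref{sunif}. Section \ref{sexa} evaluates the formula on examples and proves Theorem \ref{thexa}. We work over $\C$ and make no claims in positive characteristic.

\section{The toolkit}\label{stool}

\subsection{General fibers}
The following is standard: the first claim is a dimension count, and the second uses characteristic zero.

\begin{lemma}\label{lfiber}
Let $W\to B$ be a morphism of irreducible complex varieties. A non-empty Zariski open subset of $W$ meets the general fiber in a dense subset. If $W$ is normal, then so is the general fiber.
\end{lemma}

\subsection{Khovanskii's theorem}
For finite subsets $B_1,\ldots,B_r$ of a lattice and $J\subset\{1,\ldots,r\}$, put $d(J):=\dim\sum_{j\in J}B_j-|J|$, with $d(\varnothing):=0$.

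\begin{theor}[\cite{Kh}]\label{thkh}
A generic system with supports $B_1,\ldots,B_r$ has roots in the torus if and only if $d(J)\geqslant0$ for all $J$. In this case there is a largest $J_0$ with $d(J_0)=0$. The zero set has as many components as that of the subsystem indexed by $J_0$. Their number is the lattice mixed volume of $B_j$, $j\in J_0$, which is $1$ for $J_0=\varnothing$.
\end{theor}

Here and in the introduction, the mixed volume of $q$ sets is taken in the saturated sublattice of rank $q$ to which they can be shifted.

\subsection{The Lefschetz theorem with large fibers}
We need the case of a hyperplane in the theorem of Goresky and MacPherson. The map below need not be proper.

\begin{theor}[{\cite[Part II, Section 1.1]{GM}}]\label{thgm}
Let $\psi$ be a morphism from a smooth connected variety $U$ to a projective space, and let $H$ be a generic hyperplane. Assume that $2j+\dim\{p\mid\dim\psi^{-1}(p)=j\}\leqslant D$ for all $j\geqslant0$. Then the pair $(U,\psi^{-1}H)$ is $(2\dim U-D-1)$-connected.
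\end{theor}

The assumption says that the fiber square $\{(p,p')\in U\times U\mid\psi(p)=\psi(p')\}$ has dimension at most $D$.

\subsection{Leading parts of a linear space}
For $u\in\R^E$, let $L_u\subset\C^E$ be defined by the $u$-leading parts of the elementary equations. The next fact is well known, cf.\ \cite[Chapter 4]{MS}.

\begin{lemma}\label{llead}
Let $u\in\Z^E$. Then $L_u=\lim_{t\to0}t^uL$ in the Grassmannian. The support of every non-zero linear form vanishing on $L_u$ contains the support of the $u$-leading part of an elementary equation.
\end{lemma}

\begin{proof}
The annihilator of the limit is graded by $u$, and its homogeneous elements are the leading parts of forms $h$ vanishing on $L$. Such an $h$ is a sum of elementary equations whose supports lie in that of $h$. Its leading part is the sum of the leading parts of those summands that involve a leading variable of $h$. Both claims follow.
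\end{proof}

For a cell $\sigma$, put $L_\sigma:=L_{u(l)}$ with $l\in\sigma$, and $L^\circ_\sigma:=L_\sigma\cap\TT$. The lemma gives two facts:

-- $L_\sigma^\circ$ is non-empty if and only if $\sigma\subset\Trop_w$;

-- in this case $L^\circ_\sigma\subset C_\sigma$, and two coordinates $y_e,y_{e'}$ are proportional on $L_\sigma$ if and only if they form one of the binomials defining $C_\sigma$.

\section{Counting the components}\label{smain}

In this section we prove Theorem \ref{thmain}. Multiplying $w$ by a positive integer only rescales the cells, so we assume that all vertices lie in $N$.

\subsection{Binomials detect the components of a leading system}
For $\gamma\in\TT$ and a cell $\sigma\subset\Trop_w$, put
$$S_\sigma:=\{x\in T\mid\gamma\varphi(x)\in L^\circ_\sigma\}\ \subset\ B_\sigma:=\{x\in T\mid\gamma\varphi(x)\in C_\sigma\},$$
$$\Pi_\sigma:=\Theta_\sigma/\bigl(\Lambda_\sigma\otimes\R+\varphi(N)\bigr).$$
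The group $\Z^E$ acts transitively on $\Pi_\sigma$. The stabilizer is $\Lambda_\sigma+\varphi(N)$, because $\Lambda_\sigma$ is saturated. For a face $\rho$ of $\sigma$, the inclusion $\Theta_\sigma\subset\Theta_\rho$ induces an equivariant map $\Pi_\sigma\to\Pi_\rho$.

\begin{lemma}\label{lstrata}
For every $\gamma\in\TT$ the following holds.

1. The set $S_\sigma$ is non-empty, and its inclusion in $B_\sigma$ is bijective on connected components.

2. There are bijections $\pi_0(B_\sigma)\simeq\Pi_\sigma$ under which the inclusions $B_\sigma\subset B_\rho$ induce the maps $\Pi_\sigma\to\Pi_\rho$.
\end{lemma}

\begin{proof}
1. Let $G\subset\TT$ be the subtorus of vectors that are constant on the level sets of $u(l)$, $l\in\sigma$. Each $\sigma$-leading part involves variables from a single level set, so $G$ preserves $L^\circ_\sigma$ and $C_\sigma$. Let $Q$ be either of these two sets. The map
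$$Q\times T\to\TT,\qquad(y,x)\mapsto y/\varphi(x),$$
is equivariant under $G\times T$. This group acts transitively on $\TT$, because $w$ is general. Hence the map is a surjective fiber bundle, and its fiber over $\gamma$ is $S_\sigma$ or $B_\sigma$ respectively.

The total space is connected. By the homotopy exact sequence, the components of the fiber correspond to the elements of the cokernel of $\pi_1(Q\times T)\to\pi_1(\TT)=\Z^E$. So it suffices to prove that $\pi_1(L^\circ_\sigma)\to\pi_1(C_\sigma)=\Lambda_\sigma$ is surjective.

The set $L^\circ_\sigma$ is the complement of the hyperplanes $\{y_e=0\}$ in $L_\sigma$. A small loop around one of these hyperplanes maps to the indicator vector of the set of all $e$ that define it. By the facts after Lemma \ref{llead}, these indicator vectors generate $\Lambda_\sigma$.

2. Since $G$ preserves $C_\sigma$, we have $\Lambda_\sigma\otimes\R+\varphi(N_\R)=\R^E$. Fix $\beta\in\R^E$ with $\arg\gamma=2\pi\beta$, and pass to polar coordinates on $T$. Then $B_\sigma$ is the product of a non-empty affine space, formed by the logarithms of the moduli, and the set
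$$\{\alpha\in N_\R\mid\beta+\varphi(\alpha)\in\Theta_\sigma\}/N.$$
Every component of $\Theta_\sigma$ is a translate of $\Lambda_\sigma\otimes\R$. Its preimage under $\alpha\mapsto\beta+\varphi(\alpha)$ is therefore a non-empty affine subspace of $N_\R$. Dividing by $N$, we get a bijection $\pi_0(B_\sigma)\simeq\Pi_\sigma$. It is given by the same formula for all $\sigma$, so it respects the inclusions.
\end{proof}

\subsection{The degeneration keeps the number of components}
The hyperplanes
$$hw_e+l(a_e)=hw_{e'}+l(a_{e'})$$
cut the half-space of pairs $(l,h)\in N_\R\times\R_{\geqslant0}$ into a pointed fan $\Sigma$. Let $X_\Sigma\supset T\times\C^\star$ be its toric variety. We choose signs so that, for an integer point $(l,h)$ in the relative interior of a cone, the curve $(s^{-l}x,s^h)$ tends to the orbit of this cone as $s\to0$.

The last coordinate extends to a proper map $t:X_\Sigma\to\C$. Its zero divisor is reduced, because the vertices of the cells lie in $N$. The orbits in this divisor are $O_\sigma=T/T_\sigma$, where $\sigma$ is a cell and $T_\sigma$ is the subtorus whose cocharacters are parallel to $\sigma$.

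Consider the map from $T\times\C^\star$ to the Grassmannian given by
$$\mathcal L(x,t):=t^w\varphi(x)^{-1}L=\{\gamma\in\C^E\mid x\in S_{\gamma t^{-w}}\}.$$
It extends to a morphism on $X_\Sigma$. Indeed, its non-zero Pl\"ucker coordinates are constant multiples of the monomials $\prod_{e\in B}t^{w_e}x^{-a_e}$, where $B$ runs over the bases of the matroid of the coordinates $y_e|_L$. On each cone of $\Sigma$, the weights $hw_e+l(a_e)$ are monotone along one ordering of $E$. By the greedy algorithm, one basis has the least weight on the whole cone. Dividing by its monomial makes all Pl\"ucker coordinates regular on the corresponding chart.

By Lemma \ref{llead}, the extension takes the value $\varphi(x)^{-1}L_\sigma$ at the point $xT_\sigma\in O_\sigma$. (The quotient $\C^E/\mathcal L$ is a toric vector bundle of the kind used in \cite{KKS}.) Put
$$\mathcal S:=\{(\gamma,p)\in\TT\times X_\Sigma\mid\gamma\in\mathcal L(p)\},\qquad\pi:\mathcal S\to\TT\times\C,\quad\pi(\gamma,p):=(\gamma,t(p)).$$
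The map $\pi$ is proper. Its fiber $Z:=\pi^{-1}(\gamma,0)$ meets $O_\sigma$ in $S_\sigma/T_\sigma$ if $\sigma\subset\Trop_w$, and misses the other orbits.

\begin{lemma}\label{ldegen}
For general $\gamma$, the fiber $Z$ has $b_0(S)$ connected components.
\end{lemma}

\begin{proof}
The set $\mathcal S$ is open in a vector bundle over $X_\Sigma$. If it is empty, there is nothing to prove. Otherwise it is irreducible and normal, and $t$ has a reduced zero divisor on it.

Suppose that $\pi$ is not surjective. Then the generic $S$ is empty. The image of $\pi$ is an irreducible proper closed subset on which $t\not\equiv0$, so it cannot contain the hypersurface $\TT\times\{0\}$. Thus the general $Z$ is empty too.

Now suppose that $\pi$ is surjective, and let $\mathcal S\to Y\to\TT\times\C$ be its Stein factorization. The variety $Y$ is normal and irreducible, and the second map is finite of some degree $m$. By Lemma \ref{lfiber}, the general fiber of $\pi$ is normal and contains $S_{\gamma t^{-w}}$ as a dense open subset. Hence $m=b_0(S)$.

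Every component of $\{t=0\}\subset Y$ is dominated by a component of $\{t=0\}\subset\mathcal S$. The function $t$ has order 1 along the latter, and therefore also along the former. So $Y$ is unramified over the general point $(\gamma,0)$ and has $m$ points over it. These points correspond to the connected components of $Z$.
\end{proof}

\subsection{Gluing the strata}
Fix a general $\gamma$. The fiber $Z$ is the union of the closed sets $Z_\rho:=Z\cap\overline{O}_\rho$ over the vertices $\rho$ of $\Trop_w$. Since $T_\sigma$ is connected, Lemma \ref{lstrata} labels the components of the stratum $Z\cap O_\sigma$ by the elements of $\Pi_\sigma$.

\begin{lemma}\label{lglue}
We have $\pi_0(Z_\rho)=\Pi_\rho$. If $\rho$ is a vertex of $\sigma\subset\Trop_w$, then the inclusion $Z\cap O_\sigma\subset Z_\rho$ induces the map $\Pi_\sigma\to\Pi_\rho$.
\end{lemma}

\begin{proof}
The components of $B_\rho$ are cosets of one subtorus $H\subset T$. If $\rho$ is a vertex of $\sigma\subset\Trop_w$, then $S_\sigma$ is a non-empty $T_\sigma$-invariant subset of $B_\rho$, so $T_\sigma\subset H$.

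The orbits $O_\sigma$ of all such cells form an open toric subvariety of $\overline O_\rho$ that contains $Z_\rho$. The projection $O_\rho=T\to T/H$ extends to a morphism on this subvariety, given by $xT_\sigma\mapsto xH$. It sends $Z_\rho$ to the finite set $B_\rho/H=\Pi_\rho$, and on the stratum $Z\cap O_\sigma$ it induces the map $\Pi_\sigma\to\Pi_\rho$.

It remains to see that the fibers of $Z_\rho\to\Pi_\rho$ are connected and non-empty. The part of $\mathcal S$ over $\overline O_\rho$ is open in a vector bundle, hence irreducible. So $S_\rho$ is dense in $Z_\rho$ by Lemma \ref{lfiber}. By Lemma \ref{lstrata}.1, every fiber is then the closure of exactly one component of $S_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
By Lemma \ref{lglue}, the set $\pi_0(Z)$ is the quotient of $\bigsqcup_\rho\Pi_\rho$ in which, for every cell $\sigma\subset\Trop_w$, we identify the images of an element of $\Pi_\sigma$ at all vertices of $\sigma$. Any two vertices of a pointed polyhedron are joined by a path of its bounded edges. So it suffices to make the identifications for bounded edges $\sigma$.

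Consider the part of this quotient over one component $\Gamma$. The abelian group $\Z^E$ acts on it transitively, so all its elements have the same stabilizer. This stabilizer contains $\Lambda_\rho+\varphi(N)$ for every vertex $\rho\in\Gamma$, and thus contains $\Lambda^0_\Gamma$. We may therefore replace every $\Pi_\sigma$ by $\Pi_\sigma/\Lambda^0_\Gamma$.

After this replacement all the sets are torsors under $\Z^E/\Lambda^0_\Gamma$, and all maps between them are bijective. They form a principal covering of the edge graph of $\Gamma$, and we have to count its components. In the notation of Definition \ref{defwind}, the class of $\theta_i$ over $\sigma_i$ continues through $\rho_i$ to the class of $\theta_{i+1}-z_i$ over $\sigma_{i+1}$. So the monodromy along a closed path is minus its winding vector. Hence the covering has $[\Z^E:\Lambda_\Gamma]$ components. Summing over $\Gamma$ and applying Lemma \ref{ldegen} completes the proof.
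\end{proof}

\begin{corol}\label{cdeform}
The number $b_0(S)$ does not change under a continuous deformation of the vectors $v_e$ that preserves their matroid.
\end{corol}

\begin{proof}
The complex $\Trop_w$ and the lattices $\Lambda_\sigma$ stay the same. Locally, the phases $\theta_i$ can be chosen to vary continuously. Then the class of $z_i$ in the discrete subgroup $\Z^E/\Lambda_{\rho_i}$ of $\R^E/(\Lambda_{\rho_i}\otimes\R)$ is constant.
\end{proof}

\section{Closed forms}\label{sunif}

\subsection{Reduction to a classical system}

\begin{proof}[Proof of Theorem \ref{thunif}]
The admissible tuples $(\nu_1,\ldots,\nu_s)$ form the complement of a hypersurface in $(\C^k)^s$, which is connected. On this complement the matroids of the systems defining $S$ and all $S_I$ are constant. By Corollary \ref{cdeform}, we may assume that the $\nu_i$ are generic.

Consider the following system in the torus $T\times\CC^s$:
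$$\eta_i=g_i(x),\quad i=1,\ldots,s,\qquad\eta_1\nu_1+\cdots+\eta_s\nu_s=0.$$
Up to scaling the equations, it is a generic classical system. Its supports are $B_i:=A_i\cup\{\epsilon_i\}$ and $k$ copies of $\Delta:=\{\epsilon_1,\ldots,\epsilon_s\}$. Denote by $(I,j)$ a subsystem consisting of the equations $\eta_i=g_i$, $i\in I$, and $j$ of the linear equations.

Suppose that $q(I)\geqslant0$. Then the vectors $\nu_i$, $i\notin I$, are independent, so the subsystem $(I,k)$ determines all $\eta_i$ from $x$. Its zero set thus projects isomorphically onto the open subset of $S_I$ where no $\eta_i$ vanishes.

This open subset is dense. Indeed, the pairs $(g,x)$ with $x\in S_I$ form a vector bundle over $T$. The conditions $\eta_i\ne0$ define a non-empty open subset in it, because the $\nu_i$ admit a linear relation with all coefficients non-zero. So Lemma \ref{lfiber} applies. We conclude that the subsystem $(I,k)$ has $b_0(S_I)$ components. In particular, the whole system has $b_0(S)$ components.

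The quantities $d(J)$ of Theorem \ref{thkh} are as follows, for $I\ne\varnothing$ and $j>0$:
$$d(I,0)=\dim\sum\nolimits_{i\in I}A_i,\qquad d(\varnothing,j)=s-1-j,$$
$$d(I,j)=(s+\dim A_I)-(|I|+j)=\dim A_I-q(I)+(k-j).$$
The first two are never negative, so the third gives the criterion for non-emptiness.

If all inequalities $\dim A_I\geqslant q(I)$ are strict, then $J_0$ contains only equations $\eta_i=g_i$ or only linear equations. In both cases its zero set is irreducible, which proves Part 1. Otherwise $J_0=(I,k)$, where $I$ is the largest set with $\dim A_I=q(I)$. Theorem \ref{thkh} then gives Part 2.
\end{proof}

\subsection{The critical locus}

\begin{proof}[Proof of Theorem \ref{thcrit}]
Write $f=\sum_bg_b$ according to the slices. Then $S_1=\{\sum_bg_b\cdot(1,b)=0\}$.

If there are two slices $A'$ and $A''$, this is the classical generic system with supports $A'$ and $A''$. We have $\dim(A'+A'')=\dim A-1\geqslant2$, and all three claims follow from Theorem \ref{thkh}. (If a slice is a point, then $S_1$ is empty, and the stated number is 0.)

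If there are $s\geqslant3$ slices, we apply Theorem \ref{thunif} with $k=2$. For the full set $I$, we have $\dim A_I\geqslant3>2=q(I)$. If $I$ omits one slice $A\cap H_b$, then $q(I)=1$, and $A_I=A\setminus H_b$ has at least two points. For all other $I$, we have $q(I)\leqslant0$. So $S_1$ is non-empty.

If $A\setminus H_b$ lies on a line, then the corresponding $I$ is the largest set with $\dim A_I=q(I)$. The set $S_I$ is defined by $\sum_{b'}(b'-b)g_{b'}$, which is a generic polynomial supported at $A\setminus H_b$. This gives Part 2. Otherwise, either all inequalities are strict, or the largest $I$ with equality has $q(I)=0$ and $S_I=T$. This gives Part 3.
\end{proof}

\section{The Lefschetz theorem}\label{slef}

We pass from $S$ to a hypersurface in a projective bundle, as in Sommese's theorem on sections of $k$-ample bundles \cite{So}. It then remains to estimate a fiber square. A related fiber square underlies the irreducibility test of \cite{Z}; we estimate ours tropically. Put
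$$U:=T\times\PP(V^*),\qquad\psi:U\to\PP(\C^E),\qquad\psi(x,\xi):=\bigl(\xi(v_e)x^{a_e}\bigr)_{e\in E}.$$

\subsection{Chains bound the fibers}

\begin{lemma}\label{lsquare}
The fiber square of $\psi$ has dimension at most $2n-1-\mu$.
\end{lemma}

\begin{proof}
Take $(x_0,\xi_0)\in U$. Let $V_0$ be the span of the vectors $v_e$ annihilated by $\xi_0$, and put $q:=\codim V_0$. The points of $U$ with a given $V_0$ form a set of dimension at most $n+q-1$, and there are finitely many possible $V_0$. So it suffices to show that the fiber of $\psi$ through $(x_0,\xi_0)$ has dimension at most $n-q-\mu$.

The map $(x,\xi)\mapsto x_0/x$ identifies this fiber with the closed set
$$W:=\{z\in T\mid\text{there is }\xi\in V^*\text{ with }\xi(v_e)=\xi_0(v_e)z^{a_e}\text{ for all }e\}.$$
The tropical fan of $W$ has dimension $\dim W$. Each of its rational points $l$ comes from a point $z$ of $W$ over the field of Puiseux series, with $\deg z^a=l(a)$ for all $a\in M$ \cite[Sections 3.2 and 3.3]{MS}. Here $\deg$ is the negative of the valuation.

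The corresponding covector $\xi$ has Puiseux coefficients. It vanishes on $V_0$, and $\deg\xi(v_e)=l(a_e)$ for $v_e\notin V_0$. Let $s_1<\cdots<s_j$ be the distinct values of these degrees. Let $V_i$ be spanned by $V_0$ and the vectors $v_e$ with $\deg\xi(v_e)\leqslant s_i$.

By the ultrametric inequality, $\deg\xi(v)\leqslant s_i$ for all $v\in V_i$. So the $V_i$ form a chain, and $l$ equals $s_i$ on its layer $A_i$. The covectors that are constant on every layer form a subspace of dimension $n-\dim(A_1+\cdots+A_j)\leqslant n-q-\mu$. Finitely many such subspaces cover the tropical fan of $W$, so $\dim W\leqslant n-q-\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thlef}}
1. We have $\dim U=n+k-1$. For generic $c$, the set
$$U_c:=\Bigl\{(x,\xi)\ \Big|\ \xi\Bigl(\sum c_ex^{a_e}v_e\Bigr)=0\Bigr\}$$
is the preimage under $\psi$ of a generic hyperplane. By Theorem \ref{thgm} and Lemma \ref{lsquare}, the pair $(U,U_c)$ is $(2k-2+\mu)$-connected.

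The projection $p:U\to T$ is proper. It maps $U\setminus U_c$ onto $T\setminus S$ as a bundle of complex affine spaces of dimension $k-1$. Let $\iota$ and $\iota'$ be the open embeddings of these two sets in $U$ and $T$. Then $Rp_*\iota_!\Z=\iota'_!\Z[2-2k]$. Hence
$$H^i(T,S;\Z)=H^{i+2k-2}(U,U_c;\Z)=0\quad\text{for }i\leqslant\mu,$$
and the exact sequence of the pair gives the claim.

2. Given a chain, take a non-zero $\xi\in V^*$ vanishing on $V_{j-1}$. The linear combination $\sum c_e\xi(v_e)x^{a_e}$ of the equations is supported in the last layer $A_j$. So $\dim A_j\geqslant\delta$, and the defect of the chain is at least $\delta-k$.\hfill$\square$

\section{Examples}\label{sexa}

In this section $y_e$ stands for the term $c_ex^{a_e}$, and $\one_F\in\Z^E$ for the indicator vector of $F\subset E$.

\subsection{Evaluating the formula}
Suppose that the exponents satisfy a single affine relation $\sum\lambda_ea_e=0$, $\sum\lambda_e=0$. We regard $\lambda$ as a linear function on $\R^E$. Every $w$ with $\lambda(w)\ne0$ is general.

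Suppose also that $\PP(L)$ is a plane in which the lines $y_e=0$ are distinct. We identify each of their intersection points with the set $F\subset E$ of lines through it. Modulo $\one_E$, the vectors $u$ with $L_u\cap\TT\ne\varnothing$ form the union of the cones spanned by $-\one_{\{e\}}$ and $-\one_F$, for $e\in F$ \cite[Section 4.2]{MS}. The complex $\Trop_w$ is the section of this fan by the hyperplane $\lambda(u)=\lambda(w)$. Therefore:

-- its vertices are the lines and points on whose indicator vectors $\lambda$ has the sign opposite to that of $\lambda(w)$, and its bounded edges are the incidences among them;

-- the lattice of a line $e$ is generated by $\one_{\{e\}}$ and the vectors $\one_F$, $F\ni e$;

-- the lattice of a point $F$ is generated by $\one_E$ and the vectors $\one_{\{e\}}$, $e\in F$.

\begin{proof}[Proof of Theorem \ref{thexa}.1]
The equations are
$$y_1+\cdots+y_6=2y_2+3y_3+6y_5=2y_2+3y_4+6y_6=0.$$
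The supports of the elementary equations are $235$, $246$, $145$, $136$, $1234$, $1256$ and $3456$. The intersection points are the four triples in this list and the pairs $12$, $34$, $56$. The exponents affinely span $\R^4$, with the single relation $\lambda=(3,3,-4,-4,1,1)$.

For $\lambda(w)>0$, the complex $\Trop_w$ is a tree whose vertices are the lines $3$, $4$ and the point $34$. Their lattices generate the kernel of $z\mapsto z_1+z_2-z_5-z_6$. This function maps $\varphi(N)$ onto $4\Z$, because $a_1+a_2-a_5-a_6=(-4,-4,0,0)$. By Theorem \ref{thmain}, $b_0(S)=4$.

Since all $\lambda_e$ are non-zero, any five exponents are affinely independent. A non-zero linear combination of the equations has at least three terms, so its Newton polytope has dimension at least 2. Any two distinct elementary supports intersect, and their union has at least five elements. The same then holds for the supports of any two independent linear combinations. So the sum of their Newton polytopes has dimension 4.
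\end{proof}

The reason for reducibility here is a quadratic identity on $L$, namely $4y_1y_2-3y_3y_4+12y_5y_6=0$. It yields an equation in one monomial:
$$4c_1c_2-3c_3c_4\,x_1x_2+12c_5c_6(x_1x_2)^4=0.$$
This identity is the simplest of the pencils studied in \cite{FY}.

\begin{exa}\label{exawind}
Let $L\subset\C^7$ consist of the vectors
$$(p,\ q,\ r,\ -p+q+r,\ p-q+r,\ p+q-r,\ p+q+r).$$
Let the exponents affinely generate $\Z^5$, with the single relation $\lambda=(4,4,4,-3,-3,-3,-3)$. Then $\varphi(N)+\Z\one_E$ is the kernel of $\lambda:\Z^E\to\Z$.

For $\lambda(w)<0$, the complex $\Trop_w=\Gamma$ is a hexagon with rays attached. Its vertices are the lines $1,2,3$ and the points $23$, $13$, $12$. We find $\lambda(\Lambda^0_\Gamma)=2\Z$.

The two edges at the point $23$ have the phase $\frac12\one_{\{4\}}$, as one sees by setting $q=r=0$. Likewise, the edges at $13$ and $12$ have the phases $\frac12\one_{\{5\}}$ and $\frac12\one_{\{6\}}$. The lattices of the three lines contain $\one_{\{5,6\}}$, $\one_{\{4,6\}}$ and $\one_{\{4,5\}}$ respectively. So $\one_{\{4,5,6\}}$ is a winding vector of the hexagon, and $\lambda$ takes the odd value $-9$ on it. Thus $S$ is irreducible, although $[\Z^E:\Lambda^0_\Gamma]=2$.
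\end{exa}

\subsection{Components that no subtorus separates}
We use the deleted $B_3$ arrangement. Suciu \cite{Su} found a translated torus in its characteristic variety, which comes from a multiple fiber of the pencil below (see \cite{D}).

\begin{proof}[Proof of Theorem \ref{thexa}.2]
Let $L\subset\C^8$ consist of the vectors in the second row of the table, and take the monomials in the third row.
$$\begin{array}{c|cccccccc}
e&1&2&3&4&5&6&7&8\\ \hline
y_e&p&q&q+r&q-r&p+r&p-r&q+p&q-p\\
x^{a_e}&x_1&1&x_2&x_3&x_4&x_1^2x_2x_3/x_4&x_5&x_2x_3x_6^2/x_5
\end{array}$$
This gives five equations in six variables. The monomial $y_1^2y_3y_4/(y_2^2y_5y_6)$ is constant on $T$, and its value $\tau$ differs from $0$ and $1$ for generic $c$. The map $x\mapsto(y_1:\cdots:y_8)$ is a double covering of the level set $\tau$ of this monomial, with the deck transformation $x_6\mapsto-x_6$. So $S$ is a double covering of the plane curve
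$$K:\quad p^2(q^2-r^2)=\tau q^2(p^2-r^2),\qquad y_1\cdots y_8\ne0.$$
We have $r\ne0$ on $K$, since $\tau\ne1$. In the coordinates $(P,Q,R)=(1/p,1/q,1/r)$, the curve $K$ is an open subset of the smooth conic $R^2-Q^2=\tau(R^2-P^2)$. Hence $K$ is irreducible.

The identity $p^2(q^2-r^2)-q^2(p^2-r^2)=r^2(q^2-p^2)$ shows that, on $S$,
$$1-\frac1\tau=\frac{r^2}{p^2}\cdot\frac{y_7y_8}{y_3y_4}=\frac{c_7c_8}{c_3c_4}\Bigl(\frac{r\,x_6}{p}\Bigr)^2.$$
So $rx_6/p$ is locally constant and non-zero on $S$, and the deck transformation changes its sign. Therefore $S$ has two components, each isomorphic to $K$.

Suppose that a character $x^a$ is constant on one of them. The differences of the exponents generate a lattice containing $2M$. So $2a=\sum m_ea_e$ for some integers $m_e$ with $\sum m_e=0$, and $\prod y_e^{m_e}$ is constant on $K$. Its orders at the four points $(\pm1:\pm1:1)$ of the conic and at a point with $R=0$ must vanish:
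$$m_4+m_6+m_8=m_3+m_5+m_8=m_4+m_5+m_7=m_3+m_6+m_7=0,$$
$$m_3+m_4+m_5+m_6=0.$$
This gives $m_3=m_4=-m_5=-m_6$ and $m_7=m_8=0$. Since $p/q$ is not constant on $K$, we get $m=m_3\cdot(2,-2,1,1,-1,-1,0,0)$, and hence $a=0$. So neither component lies in a coset of a proper subtorus.
\end{proof}

\subsection{NUC complete intersections with equal tropicalizations}
Recall that $f_1=f_2=0$ is NUC if, for every non-zero $l\in N$, there is $\tilde f_2\equiv f_2$ modulo $f_1$ such that the systems of $l$-leading parts $f_1^l=0$ and $f_1^l=\tilde f_2^l=0$ are regular. The tropicalization is determined by the Newton polytope of $f_1$ and by the function $\deg_l\tilde f_2$ on the tropical fan of $f_1$ \cite[Definition 1.6 and Proposition 4.10]{E1}.

\begin{proof}[Proof of Theorem \ref{thexa}.3]
Take an elliptic curve with origin $O$ and a point $P$ of order 4 or 8. In Tate's normal form (see \cite{Ku}), we have $P=(0,0)$, and the curve is given by
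$$f_1:=x_2^2+\alpha x_1x_2-\beta x_2-x_1^3+\beta x_1^2=0,\qquad\beta\ne0.$$
In both cases the Newton polygon has the vertices $(0,1),(2,0),(3,0),(0,2)$. Its four edges are primitive, and they correspond to the four punctures of the smooth curve $K:=\{f_1=0\}\subset\CC^2$. Two of the punctures are $P$ and $O$, and their edges are the same in both cases.

Let $h(x_1,x_2)$ be a polynomial whose restriction to the elliptic curve has the divisor $8P-8O$, and put $f_2:=x_3^2-h$. The set $f_1=f_2=0$ is an unramified double covering of $K$. It is disconnected exactly when $h$ is a square in $\C(K)$, that is, when $4P-4O$ is principal. This happens for the order 4 and does not happen for the order 8.

It remains to check NUC and compare the tropicalizations. Let $l=(l',l_3)\ne0$ with $l'\in\Z^2$. There are three cases.

{\bf I.} If $l'=0$, then $f_1^l=f_1$, and $f_2^l$ is $x_3^2$ or $-h$. Neither has zeros on $K\times\C^\star$, and $\deg_lf_2=\max(2l_3,0)$.

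{\bf II.} If $l'$ attains its maximum on the polygon only at a vertex, then $f_1^l$ is a monomial, and there is nothing to check.

{\bf III.} Let $l'$ be $j$ times the primitive outer normal of an edge. Let $o\in\{8,-8,0\}$ be the order of the pole of $h$ at the corresponding puncture. Every $\tilde h\equiv h$ modulo $f_1$ has $l'$-degree at least $jo$, so we can choose one with the least degree. Its leading part is not divisible by $f_1^l$, since otherwise we could lower the degree.

The reduced binomial $f_1^l$ defines a single orbit of the one-parameter subgroup $l'$ in $\CC^2$. Hence the homogeneous polynomial $\tilde h^l$ has no zeros on this orbit, and so $\deg_l\tilde h=jo$. Put $\tilde f_2:=x_3^2-\tilde h$. Its leading part is $x_3^2$, $-\tilde h^l$ or $x_3^2-\tilde h^l$, and each of these forms a regular system with $f_1^l$. Finally, $\deg_l\tilde f_2=\max(2l_3,jo)$.

Thus both systems are NUC. None of the degrees found above depends on the order of $P$, so the tropicalizations coincide.
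\end{proof}

\end{document}
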